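\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fT}{\mathfrak{T}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\le{\leqslant}
\def\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Definition}{Definition}
\newtheorem*{problema}{Problem A}
\newtheorem*{problemb}{Problem B}
\newtheorem*{problemc}{Problem C}
\newtheorem*{problemd}{Problem D}
\numberwithin{equation}{section}

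\begin{document}

\title{Sharp Remez inequality for derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a complex trigonometric polynomial $Q$ of degree at most $n$ satisfies $|Q|\le1$ outside a subset of the period of measure $s$. We show that for every $k\ge0$
$$
\|Q^{(k)}\|\le\|T^{(k)}\|,\qquad T(x)=\fT_{2n}\Big(\sec\frac s4\cos\frac x2\Big),
$$
where $\fT_{2n}$ is the Chebyshev polynomial, and that only the translates of $T$ and their unimodular multiples give equality. The case $k=0$ is the sharp Remez inequality of Tikhonov and Yuditskii. The result extends to all multipliers that preserve zeros on the circle. We also determine exactly on which compact sets it suffices to assume $|Q|\le1$: the inequalities hold for all $n$ and $k$ if and only if the set has logarithmic capacity at least $\cos(s/4)$.
\end{abstract}

\maketitle

\section{Introduction}

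Throughout the paper $\fT_n$ is the Chebyshev polynomial, $\fT_n(\cos t)=\cos nt$, and $|B|$ stands for the Lebesgue measure of $B$. We write $\T$ for the unit circle, $\D$ for the open unit disk, and $\|\cdot\|$ for the uniform norm on $\T$ or on $\R$. For $n\ge1$ and $0\le s<2\pi$ put
$$
T_{n,s}(x)=\fT_n\Big(\sec\frac s4\cos\frac x2\Big),\qquad
P_{n,s}(e^{ix})=e^{inx/2}\,T_{n,s}(x).
$$
Then $P_{n,s}$ is an algebraic polynomial of degree $n$, and on $\T$ its modulus exceeds one precisely on an arc of length $s$.

Remez \cite{re} found how large a polynomial can be on an interval if it is bounded by one on a subset of given measure. The counterpart for the circle, conjectured by Erd\'elyi, is due to Tikhonov and Yuditskii \cite{ty}: if $\deg P\le n$ and
\begin{equation}\label{condP}
\big|\{\zeta\in\T:\ |P(\zeta)|\le1\}\big|\ge2\pi-s,\qquad 0<s<2\pi,
\end{equation}
then
\begin{equation}\label{TY}
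\|P\|\le\|P_{n,s}\|=\fT_n\Big(\sec\frac s4\Big).
\end{equation}
We ask whether the same polynomial controls the derivatives as well.

\begin{problema}
Let $Q$ be a complex trigonometric polynomial of degree at most $n$ with
\begin{equation}\label{condQ}
\big|\{x\in[0,2\pi):\ |Q(x)|\le1\}\big|\ge2\pi-s,\qquad 0<s<2\pi.
\end{equation}
Find the best upper bound for $\|Q^{(k)}\|$.
\end{problema}

Three limiting cases are known. For $k=0$ the answer is \eqref{TY}, and for $s\to0$ it is Bernstein's inequality. As $k\to\infty$, the problem turns into that of the largest leading harmonic, which was solved by Arestov and Mendelev \cite{am}. Combining \eqref{TY} with Bernstein's inequality gives
\begin{equation}\label{naive}
\|Q^{(k)}\|\le n^k\,\fT_{2n}\Big(\sec\frac s4\Big),
\end{equation}
but we will see that this is not sharp for $k\ge1$.

Recent work has extended \eqref{TY} to integral norms. Abreu and Speckbacher \cite{as} proved that arcs are extremal for the $L^2$ Remez inequality, and Gorbachev and Tikhonov \cite{gt} did so for every $L^p$. These theorems compare two norms of the polynomial itself. Bounds for derivatives at the points of a fixed set on which $|Q|\le1$ are surveyed in \cite{knt}. We are not aware of a solution of Problem A for $k\ge1$, and we give one for all $n$, $k$ and $s$.

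\begin{theorem}\label{th-trig}
If $Q$ is as in Problem A, then for every $k\ge0$
\begin{equation}\label{ineq-trig}
\|Q^{(k)}\|\le\big\|T_{2n,s}^{(k)}\big\|.
\end{equation}
For each $k$, equality occurs exactly when $Q(x)=e^{ic_1}T_{2n,s}(x-c_0)$ with real $c_0,c_1$.
\end{theorem}

For even $k$ the right-hand side equals $|T^{(k)}_{2n,s}(0)|$; see Remark \ref{rem-even}. For instance,
$$
\|Q''\|\le\frac14\sec\frac s4\;\fT_{2n}'\Big(\sec\frac s4\Big)
<\frac{n}{2\sin(s/4)}\,\fT_{2n}\Big(\sec\frac s4\Big).
$$
So for $k=2$ and fixed $s$, the estimate \eqref{naive} is too large by a factor of order $n$.

Differentiation is one member of a class of operators that can be treated together. Let $\cP_n$ be the space of polynomials $P(\zeta)=\sum_{j=0}^np_j\zeta^j$, and let $P^*(\zeta)=\zeta^n\overline{P(1/\bar\zeta)}$. A \emph{multiplier} and its characteristic polynomial are defined by
$$
\Lambda P(\zeta)=\sum_{j=0}^n\lambda_jp_j\zeta^j,\qquad
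\chi_\Lambda(\zeta)=\sum_{j=0}^n\binom nj\lambda_j\zeta^j .
$$
We write $\Lambda\in\cB_n$ if $\chi_\Lambda$ has degree $n$ and all its zeros lie in $\overline\D$. This is the class familiar from the work of de Bruijn \cite{db} and Arestov \cite{ar} on Bernstein's inequality.

\begin{problemb}
Given $\Lambda\in\cB_n$, find the largest value of $|\Lambda P(\zeta)|+|\Lambda P^*(\zeta)|$ over $\zeta\in\T$ and over $P\in\cP_n$ satisfying \eqref{condP}.
\end{problemb}

The following is the main result of the paper.

\begin{theorem}\label{thmain}
Let $\Lambda\in\cB_n$, and let $P\in\cP_n$ satisfy \eqref{condP}. Then
\begin{equation}\label{main}
\max_{\zeta\in\T}\big(|\Lambda P(\zeta)|+|\Lambda P^*(\zeta)|\big)\le2\,\|\Lambda P_{n,s}\|.
\end{equation}
Consequently,
\begin{equation}\label{main2}
\|\Lambda P\|\le\|\Lambda P_{n,s}\|
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] all zeros of $\chi_\Lambda$ lie on $\T$, and $P$ is arbitrary;
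\item[(b)] $P$ has no zeros in $\D$;
\item[(c)] $P^*$ is a constant multiple of $P$.
\end{itemize}
Equality in \eqref{main}, and in \eqref{main2} in any of these cases, occurs exactly when
\begin{equation}\label{extr}
P(\zeta)=e^{ic_1}P_{n,s}(e^{-ic_0}\zeta),\qquad c_0,c_1\in\R.
\end{equation}
\end{theorem}

The multiplier $\lambda_j=(i(j-n/2))^k$ acts on the function $e^{-inx/2}P(e^{ix})$ as $d^k/dx^k$. It falls under (a), by Rolle's theorem applied to $\cos^n(x/2)$. Thus Theorem \ref{th-trig} is case (a) for the polynomial $P(e^{ix})=e^{inx}Q(x)$ in $\cP_{2n}$. The identity operator gives \eqref{TY}.

The operators $P\mapsto\zeta^kP^{(k)}(\zeta)$, $k\le n$, and $P\mapsto P(R\zeta)$, $R\ge1$, also belong to $\cB_n$. In particular, (b) contains a sharp version of the Erd\H os--Lax inequality \cite{lax} with an exceptional set.

The hypothesis on the measure can be replaced by one that is both necessary and sufficient. For a compact set $E\subset\T$ let $\capa E$ be its logarithmic capacity, and put
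$$
\cP_n(E)=\{P\in\cP_n:\ |P|\le1\text{ on }E\},\qquad
A_n(E)=\sup_{P\in\cP_n(E)}\big(|p_0|+|p_n|\big).
$$

\begin{theorem}\label{th-crit}
Let $E\subset\T$ be compact and $0<s<2\pi$.
\begin{itemize}
\item[(i)] For a given $n$, inequality \eqref{main} holds for all $P\in\cP_n(E)$ and all $\Lambda\in\cB_n$ if and only if $A_n(E)\le\sec^n(s/4)$.
\item[(ii)] This is the case for every $n$ if and only if $\capa E\ge\cos(s/4)$. The same condition is necessary and sufficient for \eqref{ineq-trig} to hold for all $n$, all $k$, and all $Q$ of degree at most $n$ with $|Q(x)|\le1$ whenever $e^{ix}\in E$.
\end{itemize}
\end{theorem}

The condition in (ii) is weaker than $|E|\ge2\pi-s$, and it is met by some sets of measure zero. The condition in (i) is met by some finite sets.

The proofs rest on two auxiliary questions.

\begin{problemc}
Fix $E$ and $\Lambda\in\cB_n$. Describe the polynomials that maximize $\re\Lambda P(1)$ among all $P\in\cP_n(E)$ with $P=P^*$.
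\end{problemc}

\begin{problemd}
Consider the polynomials $P=P^*$ with a given leading coefficient for which $e^{-inx/2}P(e^{ix})$ is alternately $\ge1$ and $\le-1$ at $n$ consecutive points of a period. Find their convex hull.
\end{problemd}

In Section 2 we show that the hull in Problem D is spanned by $n$ rotations of a single polynomial $P_{n,s}$ (Theorem \ref{th-hull}). We then show that, apart from a trivial case, the extremizers in Problem C are of the kind considered in Problem D (Theorem \ref{th-alt}). In Section 3 we bound the leading coefficient in terms of capacity and measure, prove the theorems above, and pass to entire functions of exponential type. Neither \eqref{TY} nor the comb domains of \cite{ty} are used, so we also obtain a new proof of \eqref{TY}.

\section{Oscillating polynomials and solutions of Problems D and C}

We identify $P\in\cP_n$ with the function $F(x)=e^{-inx/2}P(e^{ix})$. Let $\cF_n$ be the space of these functions and $\cR_n$ the real space of those that are real on $\R$. We set $\cR_{-1}=\{0\}$ and note that $\cR_{n-2}\subset\cR_n$. Under this identification $P^*$ corresponds to $\overline F$, and multipliers act on $\cF_n$ and commute with translations. Every $F\in\cF_n$ satisfies $F(x+2\pi)=(-1)^nF(x)$. If $F\ne0$, it has at most $n$ zeros per period, counted with multiplicity.

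Put $A(F)=|p_0|+|p_n|$ and $\|F\|_E=\sup\{|F(x)|:e^{ix}\in E\}$. For each $G\in\cR_n$ there is $a\in\R$ such that
$$
G(x)-A(G)\cos\frac{n(x-a)}2\in\cR_{n-2}.
$$
For $G=T_{n,s}$ we have $a=0$ and $A(T_{n,s})=\sec^n(s/4)$.

\begin{Definition}
A function $G\in\cR_n$ is \emph{fully oscillating} if there is an increasing sequence $(x_j)_{j\in\Z}$ such that
$$
x_{j+n}=x_j+2\pi,\qquad(-1)^jG(x_j)\ge1,\qquad j\in\Z.
$$
\end{Definition}

Such a function has a zero $z_j$ in each interval $(x_j,x_{j+1})$. These zeros are simple, there are no others, and
\begin{equation}\label{prod}
G(x)=\pm2^{n-1}A(G)\prod_{j=1}^n\sin\frac{x-z_j}2.
\end{equation}
Since $G'\in\cR_n$, each interval $(z_{j-1},z_j)$ contains exactly one critical point $c_j$. The modulus $|G|$ increases on $(z_{j-1},c_j)$ and decreases on $(c_j,z_j)$. In particular,
\begin{equation}\label{crit}
(-1)^jG(c_j)\ge1,\qquad j\in\Z.
\end{equation}

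\begin{lemma}\label{lem-one}
Let $G$ be fully oscillating, and let $|G(c_j)|>1$ for at most one $j$ modulo $n$. Then $G(x)=\pm T_{n,s}(x-a)$ for some $a\in\R$ and $0\le s<2\pi$.
\end{lemma}

\begin{proof}
Suppose first that $|G(c_j)|=1$ for all $j$. The functions $(G')^2$ and $1-G^2$ lie in $\cR_{2n}$ and have double zeros at $c_1,\dots,c_n$, so they are proportional. The coefficients of $e^{inx}$ show that $(G')^2=\frac{n^2}4(1-G^2)$. Hence $G''=-\frac{n^2}4G$, and $G(x)=\cos\frac{n(x-a)}2=T_{n,0}(x-a)$.

Otherwise, after a translation and a change of sign, the set $\{|G|>1\}$ equals $(-s/2,s/2)+2\pi\Z$ with $0<s<2\pi$, and $G(0)>1$. On $J=[s/2,2\pi-s/2]$ we have $|G|\le1$. Moreover $G(y_j)=(-1)^j$, where $y_0<\dots<y_n$ are the two endpoints of $J$ and the $n-1$ critical points inside it. Lagrange interpolation gives
$$
F(0)=\sum_{j=0}^nF(y_j)\prod_{l\ne j}\frac{\sin(y_l/2)}{\sin((y_l-y_j)/2)},\qquad F\in\cR_n,
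$$
and the $j$th product has the sign $(-1)^j$. Therefore $F(0)<G(0)$ for every $F\in\cR_n$, $F\ne G$, with $|F|\le1$ on $J$.

The function $T_{n,s}$ is also bounded by one on $J$ and takes the values $1,-1,\dots,(-1)^n$ at $n+1$ consecutive points of $J$, so it has the same extremal property. If $G\ne T_{n,s}$, we would get both $T_{n,s}(0)<G(0)$ and $G(0)<T_{n,s}(0)$.
\end{proof}

The next theorem solves Problem D. Its model is Suffridge's theorem \cite{su} (see also \cite{la}) that polynomials with separated zeros on $\T$ lie in the convex hull of the rotations of one extremal polynomial. The idea of looking for extreme points comes from there; here the constraint is imposed on the critical values instead of the zeros.

\begin{theorem}\label{th-hull}
Let $0<s<2\pi$, and let $G\in\cR_n$ be fully oscillating with $A(G)\le\sec^n(s/4)$. Then there is $a\in\R$ such that
\begin{equation}\label{hull}
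G(x+a)=\sum_{j=0}^{n-1}(-1)^j\nu_j\,T_{n,s}\Big(x-\frac{2\pi j}n\Big),
\end{equation}
where
$$
\nu_j\ge0,\qquad\sum_{j=0}^{n-1}\nu_j=A(G)\cos^n\frac s4\le1 .
$$
\end{theorem}

\begin{proof}
Translation and multiplication by a constant $\ge1$ preserve full oscillation, and $A(G)>0$ by \eqref{prod}. So it suffices to treat functions in the set
$$
\cK=\Big\{G\text{ fully oscillating}:\ G(x)-\sec^n\frac s4\,\cos\frac{nx}2\in\cR_{n-2}\Big\}.
$$
We proceed in three steps.

Step 1. \emph{The set $\cK$ is compact.} It is bounded by \eqref{prod}. Let $G_m\in\cK$ and $G_m\to G$. After shifting indices by multiples of $2n$, we may assume that the sequence $(x_j^{(m)})$ associated with $G_m$ has $x_0^{(m)}\in[0,4\pi)$. Along a subsequence, $x_j^{(m)}\to x_j$ for all $j$. Then $(-1)^jG(x_j)\ge1$, which also forces $x_j<x_{j+1}$. Thus $G\in\cK$.

It follows that the convex hull of $\cK$ is compact. By Minkowski's theorem it is the convex hull of its extreme points, and these belong to $\cK$.

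Step 2. \emph{An extreme point $G$ has $|G(c_j)|>1$ for at most one $j$ modulo $n$.} Suppose that this inequality holds for two different indices $j_1,j_2\in\{1,\dots,n\}$. Put
$$
R(x)=\prod_{\substack{1\le j\le n\\ j\ne j_1,j_2}}\sin\frac{x-c_j}2\ \in\cR_{n-2}.
$$
For small $\varepsilon>0$, both functions $G\pm\varepsilon R$ satisfy the inequalities \eqref{crit} at the same points $c_j$. Indeed, these inequalities are strict at $c_{j_1}$ and $c_{j_2}$, and $R$ vanishes at the other $c_j$. The leading harmonic is unchanged, so $G\pm\varepsilon R\in\cK$. Hence $G$ is not extreme.

Step 3. By Lemma \ref{lem-one}, every extreme point has the form $\pm T_{n,s'}(x-a)$. Comparing leading harmonics, we find that $s'=s$, that $a=2\pi j/n$ with $j\in\Z$, and that the sign is $(-1)^j$. The function $(-1)^jT_{n,s}(x-2\pi j/n)$ depends only on $j$ modulo $n$. This proves \eqref{hull}.
\end{proof}

\begin{remark}\label{rem-norms}
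By \eqref{hull}, $N(G)\le N(T_{n,s})$ for every translation invariant seminorm $N$ on $\cR_n$. For example, $\|G^{(k)}\|_{L^p}\le\|T_{n,s}^{(k)}\|_{L^p}$ for $k\ge0$ and $1\le p\le\infty$.
\end{remark}

We turn to Problem C. The class $\cB_n$ enters through Szeg\H o's composition theorem \cite[Section 3.4]{rs}, in the following form:
\begin{equation}\label{szego}
\begin{gathered}
\text{if $\Lambda\in\cB_n$ and $P\in\cP_n$ has degree $n$ and all its zeros in $\D$,}\\
\text{then $\Lambda P(\zeta)\ne0$ for $|\zeta|\ge1$.}
\end{gathered}
\end{equation}
Call a multiplier \emph{real} if $\lambda_{n-j}=\overline{\lambda_j}$ for all $j$. A real multiplier maps $\cR_n$ into itself. It is enough to consider such multipliers, as we will see in Section 3. The counting of sign changes below is close in spirit to the variation diminishing theorem of P\'olya and Schoenberg \cite{ps}.

\begin{theorem}\label{th-alt}
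Let $\Lambda\in\cB_n$ be real, and let $E\subset\T$ be a compact set with at least $n+1$ points. Then at least one of the following holds:
\begin{itemize}
\item[(1)] there are $\mu,y\in\R$ with $e^{iy}\in E$ such that $\Lambda F(x)=\mu F(x+y)$ for all $F\in\cF_n$;
\item[(2)] every $G$ that maximizes $\Lambda G(0)$ over $\{G\in\cR_n:\|G\|_E\le1\}$ is fully oscillating.
\end{itemize}
\end{theorem}

\begin{proof}
Step 1. The expression $\|\cdot\|_E$ is a norm on $\cR_n$. The unit ball of the dual space is the convex hull of the functionals $F\mapsto\pm F(x)$, $e^{ix}\in E$. Let $G$ be a maximizer. Then $\Lambda G(0)$ is the norm of the nonzero functional $F\mapsto\Lambda F(0)$, and hence
\begin{equation}\label{repr}
\Lambda F(0)=\sum_{j=1}^r\mu_jF(x_j),\qquad\sum_{j=1}^r|\mu_j|\le\Lambda G(0),
\end{equation}
with real $\mu_j\ne0$, $e^{ix_j}\in E$, and $x_1<\dots<x_r<x_1+2\pi$. By linearity the identity holds for all $F\in\cF_n$. Taking $F=G$, we get $G(x_j)=\sgn\mu_j$. If $r=1$, then (1) holds, because $\Lambda$ commutes with translations. So assume that $r\ge2$.

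Put $x_{r+1}=x_1+2\pi$ and $\mu_{r+1}=(-1)^n\mu_1$. Let $m$ be the number of sign changes in the sequence $\mu_1,\dots,\mu_{r+1}$. Then $m\equiv n\pmod2$. Also $m\le n$, since each sign change produces a zero of $G$. If $m=n$, then $G$ is fully oscillating. It remains to rule out $m\le n-2$.

Step 2. Suppose that $m\le n-2$. Choose $t_1,\dots,t_{n-2}$ in $(x_1,x_{r+1})$, different from all $x_j$, as follows. One of them is placed in each interval $(x_j,x_{j+1})$ with $\mu_j\mu_{j+1}<0$. The remaining ones, whose number is even, are all placed at one point. With a suitable choice of sign,
$$
H(x)=\pm\prod_{l=1}^{n-2}\sin\frac{x-t_l}2
\qquad\text{satisfies}\qquad w_j:=\mu_jH(x_j)>0,\quad 1\le j\le r.
$$
For $0<\rho\le1$ and $a\in\mathbb C$ consider
$$
S_{\rho,a}(\zeta)=(\zeta-a)^2\prod_{l=1}^{n-2}(\zeta-\rho e^{it_l}),\qquad\psi_\rho(a)=(\Lambda S_{\rho,a})(1).
$$
We have $e^{-inx/2}S_{1,a}(e^{ix})=\kappa H(x)(e^{ix}-2a+a^2e^{-ix})$ with a constant $\kappa\ne0$. So \eqref{repr} gives
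$$
\psi_1(a)=\kappa\,(b-2wa+\bar b\,a^2),\qquad w=\sum_{j=1}^rw_j,\quad b=\sum_{j=1}^rw_je^{ix_j}.
$$
Since $r\ge2$ and the points $e^{ix_j}$ are distinct, $|b|<w$. Therefore
$$
|\psi_\rho(a)+2\kappa wa|<|2\kappa wa|,\qquad|a|=1,
$$
for $\rho=1$, and by continuity for some $\rho<1$. By Rouch\'e's theorem, $\psi_\rho(a)=0$ for some $a\in\D$. All $n$ zeros of $S_{\rho,a}$ then lie in $\D$, while $\Lambda S_{\rho,a}$ vanishes at $1$. This contradicts \eqref{szego}.
\end{proof}

\section{Proofs of Theorems \ref{thmain} and \ref{th-crit}}

Two lemmas from potential theory connect $A_n(E)$ with the size of $E$. Let $t_n(E)$ be the least uniform norm on $E$ of a monic polynomial of degree $n$. Recall that $t_n(E)\ge(\capa E)^n$ and $t_n(E)^{1/n}\to\capa E$; see \cite[Section 5.5]{ra}.

\begin{lemma}\label{lem-A}
For every compact $E\subset\T$,
$$
t_n(E)^{-1}\le A_n(E)\le(\capa E)^{-n}.
$$
\end{lemma}

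\begin{proof}
The first inequality is immediate from the definitions. For the second, let $F\in\cF_n$ and $\|F\|_E\le1$. For a suitable $\beta\in\R$, the function $G=\re(e^{i\beta}F)$ has $A(G)=A(F)$, and $\|G\|_E\le1$. The function $\fT_m(G)\in\cR_{mn}$ is bounded by one on $E$. The corresponding algebraic polynomial has a leading coefficient of modulus $\frac12A(G)^m$. Hence $\frac12A(G)^m(\capa E)^{mn}\le1$. Take the $m$th root and let $m\to\infty$.
\end{proof}

The next inequality is classical; see \cite[Theorem 5.3.2]{ra}. We recall its proof by the Schwarz lemma because we need the case of equality.

\begin{lemma}\label{lem-cap}
Let $E\ne\T$ be a finite union of nondegenerate closed arcs. Then $\capa E\ge\sin(|E|/4)$, and equality is possible only if $E$ is an arc.
\end{lemma}

\begin{proof}
Put $\alpha=|E|/4\in(0,\pi/2)$. On the domain $\Omega=\overline{\mathbb C}\setminus E$ define
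$$
f(\zeta)=\frac14\int_E\frac{\zeta+t}{\zeta-t}\,|dt|,\qquad
\varphi=\frac{\sin((f-\alpha)/2)}{\cos((f+\alpha)/2)}.
$$
By the Poisson formula, $|\re f|<\pi/2$ in $\Omega$. Since
$$
\Big|\cos\frac{f+\alpha}2\Big|^2-\Big|\sin\frac{f-\alpha}2\Big|^2=\cos(\re f)\cos\alpha>0,
$$
$\varphi$ is a holomorphic map of $\Omega$ into $\D$. From $f(\infty)=\alpha$ and $f(0)=-\alpha$ we get $\varphi(\infty)=0$ and $|\varphi(0)|=\sin\alpha$.

Let $g$ be the Green function of $\Omega$ with pole at $\infty$, and let $\omega$ be the equilibrium measure of $E$. Then
$$
g(\zeta)=\int\log|\zeta-t|\,d\omega(t)-\log\capa E,
$$
so $g(0)=-\log\capa E$. The function $\log|\varphi|+g$ is subharmonic in $\Omega$, and $g$ tends to zero on $E$. By the maximum principle, $\log|\varphi|+g\le0$. At $\zeta=0$ this is the required inequality.

In the case of equality, $|\varphi|=e^{-g}$ throughout $\Omega$. Then $\varphi:\Omega\to\D$ is a proper map with a single simple zero, that is, a conformal map. Thus $\Omega$ is simply connected and $E$ is connected.
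\end{proof}

From now on we abbreviate $T=T_{n,s}$.

\begin{proof}[Proof of Theorem \ref{th-crit}]
Assume that $A_n(E)\le\sec^n(s/4)$. Then $t_n(E)>0$, so $E$ has at least $n+1$ points.

Step 1. Let $\Lambda\in\cB_n$ be real, and let $G\in\cR_n$ satisfy $\|G\|_E\le1$. We claim that
\begin{equation}\label{realcase}
\Lambda G(0)\le\|\Lambda T\|,
\end{equation}
and that in the case of equality $G$ is fully oscillating and $A(G)=\sec^n(s/4)$.

In case (1) of Theorem \ref{th-alt} we have $\Lambda G(0)\le|\mu|<|\mu|\,T(0)=\|\Lambda T\|$. In case (2) it suffices to consider a maximizer $G$. It is fully oscillating, and $A(G)\le A_n(E)\le\sec^n(s/4)$. Applying $\Lambda$ to \eqref{hull}, we obtain
$$
\Lambda G(0)\le A(G)\cos^n\frac s4\,\|\Lambda T\|\le\|\Lambda T\|.
$$
Since $\lambda_n\ne0$, we have $\|\Lambda T\|>0$, and the claim follows.

Step 2. Now let $\Lambda\in\cB_n$ be arbitrary, and let $F\in\cF_n$ satisfy $\|F\|_E\le1$. By translation, it is enough to prove \eqref{main} at the point $x=0$; a rotation of $E$ does not change $A_n(E)$. Choose real $\alpha$ and $\beta$ such that the numbers $e^{i(\alpha+\beta)}\Lambda F(0)$ and $e^{i(\alpha-\beta)}\Lambda\overline F(0)$ are nonnegative. Put $G=\re(e^{i\beta}F)$. Then $\|G\|_E\le1$ and
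$$
e^{i\alpha}\Lambda G(0)=\tfrac12\big(|\Lambda F(0)|+|\Lambda\overline F(0)|\big).
$$
Let $\Lambda'$ be the real multiplier with $\lambda'_j=\frac12(e^{i\alpha}\lambda_j+e^{-i\alpha}\overline{\lambda_{n-j}})$. Then $\Lambda'U=\re(e^{i\alpha}\Lambda U)$ for $U\in\cR_n$, and
$$
\chi_{\Lambda'}=\tfrac12\big(e^{i\alpha}\chi_\Lambda+e^{-i\alpha}\chi_\Lambda^*\big).
$$
The quotient $\chi_\Lambda^*/\chi_\Lambda$ is holomorphic for $1<|\zeta|\le\infty$ and unimodular on $\T$. So it is either constant or of modulus less than one for $1<|\zeta|\le\infty$. In both cases, either $\Lambda'=0$ or $\Lambda'\in\cB_n$. By \eqref{realcase},
\begin{equation}\label{chain}
\tfrac12\big(|\Lambda F(0)|+|\Lambda\overline F(0)|\big)=\Lambda'G(0)\le\|\Lambda'T\|\le\|\Lambda T\|.
\end{equation}
This proves sufficiency in (i). For necessity, take $\Lambda P=p_n\zeta^n$. Then $\chi_\Lambda=\zeta^n$, and \eqref{main} reads $|p_n|+|p_0|\le\sec^n(s/4)$.

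Step 3. The first assertion of (ii) follows from (i) and Lemma \ref{lem-A}. Inequality \eqref{ineq-trig} is the special case of \eqref{main} for $\Lambda=d^k/dx^k$ on $\cF_{2n}$, so it holds if $\capa E\ge\cos(s/4)$. Conversely, suppose that \eqref{ineq-trig} holds for all $n$, $k$ and all admissible $Q$. Since $n^{-k}\|Q^{(k)}\|\to A(Q)$ as $k\to\infty$, we get
$$
t_{2n}(E)^{-1}\le A_{2n}(E)\le\sec^{2n}\frac s4
$$
for every $n$. Hence $\capa E\ge\cos(s/4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Let $E=\{\zeta\in\T:|P(\zeta)|\le1\}$. This set is either $\T$ or a finite union of closed arcs and points. Lemma \ref{lem-cap}, applied to the union of the arcs, gives $\capa E\ge\cos(s/4)$. Thus \eqref{main} follows from Theorem \ref{th-crit}.

Suppose that equality holds in \eqref{main}. After a rotation we may assume that the maximum is attained at $\zeta=1$. Then equality holds throughout \eqref{chain}, and in particular $\Lambda'\ne0$. By Step 1 above, $G=\re(e^{i\beta}F)$ is fully oscillating and $A(G)=\sec^n(s/4)$. The set $E'=\{e^{ix}:|G(x)|\le1\}$ contains $E$ and is a finite union of nondegenerate closed arcs. By Lemma \ref{lem-A},
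$$
\capa E'\le A(G)^{-1/n}=\cos\frac s4<1,
$$
so $E'\ne\T$. By Lemma \ref{lem-cap},
$$
\capa E'\ge\sin\frac{|E'|}4\ge\cos\frac s4 .
$$
Therefore $E'$ is an arc of length $2\pi-s$.

Different critical points $c_j$ with $|G(c_j)|>1$ are separated by zeros of $G$, so there is only one of them per period. Lemma \ref{lem-one} and the value of $A(G)$ now give $G(x)=\pm T(x-c_0)$. The closed set $E\subset E'$ has full measure in the arc $E'$, and hence $E=E'$. On $E$ we have $|F|\le1$, while $|G|=1$ at $n+1$ distinct points of $E$. The function $\im(e^{i\beta}F)\in\cR_n$ vanishes at these points, so it is identically zero. This yields \eqref{extr}.

Conversely, the polynomials \eqref{extr} satisfy \eqref{condP}, (b) and (c), and they give equality in \eqref{main} and \eqref{main2}.

It remains to check that $|\Lambda P|\le|\Lambda P^*|$ on $\T$ in each of the cases (a)--(c). Then \eqref{main2} and its cases of equality follow from what has been proved. In case (c) the two moduli coincide. In case (a) we have $\chi_\Lambda^*=u\chi_\Lambda$ with $|u|=1$. Hence $(\Lambda P)^*=u\Lambda P^*$, and again the moduli coincide.

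In case (b) we use the classical argument from \cite{db}. The polynomial $P^*$ has degree $n$ and all its zeros in $\overline\D$, and $|P/P^*|\le1$ for $1<|\zeta|\le\infty$. So for $|w|<1$ and $R>1$, the polynomial $(P^*-wP)(R\zeta)$ has degree $n$ and all its zeros in $\D$. By \eqref{szego}, $\Lambda P^*\ne w\Lambda P$ for $|\zeta|>1$. Thus $|\Lambda P|\le|\Lambda P^*|$ for $|\zeta|>1$, and by continuity on $\T$.
\end{proof}

\begin{remark}\label{rem-even}
The matrix
$$
M=\begin{pmatrix}e^{ix/2}&0\\0&e^{-ix/2}\end{pmatrix}
\begin{pmatrix}\sec\frac s4&\tan\frac s4\\ \tan\frac s4&\sec\frac s4\end{pmatrix}
$$
has determinant $1$ and trace $2\sec\frac s4\cos\frac x2$, so $T_{n,s}=\frac12\operatorname{tr}M^n$. Hence all coefficients of $P_{n,s}$ are nonnegative. Consequently, $\|T_{n,s}^{(k)}\|=|T_{n,s}^{(k)}(0)|$ for even $k$, and $\|P_{n,s}^{(k)}\|=P_{n,s}^{(k)}(1)$ for all $k$.
\end{remark}

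Letting the period tend to infinity, we obtain the sharp form of Bernstein's inequality on the line with an exceptional set.

\begin{corollary}
Let $\sigma,s>0$. Let $f$ be an entire function of exponential type at most $\sigma$, bounded on $\R$, with $|\{x\in\R:|f(x)|>1\}|\le s$. Then for every $k\ge0$
$$
\|f^{(k)}\|\le\|\tau^{(k)}\|,\qquad\tau(x)=\cos\Big(\sigma\sqrt{x^2-s^2/4}\Big),
$$
and $f=\tau$ gives equality.
\end{corollary}

\begin{proof}
Let $N$ be large, $h=\sigma/N$, and $\phi(t)=(\sin\pi t/\pi t)^2$. By the Poisson summation formula, the Levitan polynomial
$$
f_N(x)=\sum_{l\in\Z}\phi\Big(\frac{hx}{2\pi}+l\Big)f\Big(x+\frac{2\pi l}h\Big)
$$
is a trigonometric polynomial in $hx$ of degree at most $N$. Since $\sum_l\phi(t+l)=1$, we have $\|f_N\|\le\|f\|$ and $f_N\to f$ locally uniformly on $\R$. Moreover, $|f_N|>1$ only on a subset of the period of measure at most $s$. Theorem \ref{th-trig} gives
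$$
\|f_N^{(k)}\|\le\|\tau_N^{(k)}\|,\qquad\tau_N(x)=T_{2N,hs}(hx).
$$
The functions $\tau_N$ converge to $\tau$ locally uniformly, and the norms $\|\tau_N\|=\tau_N(0)$ are bounded. By Bernstein's inequality, the derivatives of each order of $f_N$ and $\tau_N$ are uniformly bounded, so they converge locally uniformly as well. It remains to show that $\liminf\|\tau_N^{(k)}\|\le\|\tau^{(k)}\|$.

Let $|\tau_N^{(k)}|$ attain its maximum at $x_N\in[0,\pi/h]$. If $(x_N)$ has a bounded subsequence, we are done. Otherwise $x_N\to\infty$. Then a subsequence of $\tau_N(x_N+\cdot)$ converges, with all derivatives, to a function of type at most $\sigma$ that is bounded by one on $\R$. Hence $\liminf\|\tau_N^{(k)}\|\le\sigma^k$. Finally, $\sigma^k\le\|\tau^{(k)}\|$, because $\tau(x+2\pi l/\sigma)\to\cos\sigma x$ with all derivatives as $l\to\infty$.
\end{proof}

\begin{remark}
Some restriction in \eqref{main2} is needed. As $s\to0$, we have $P_{n,s}\to(1+\zeta^n)/2$. So for small $s$ the inequality fails for $\Lambda P=\zeta P'$ and $P=\zeta^n$. For arbitrary $P$ and $\Lambda\in\cB_n$, \eqref{main} places the best bound for $\|\Lambda P\|$ between $\|\Lambda P_{n,s}\|$ and $2\|\Lambda P_{n,s}\|$. We have not determined this bound when $\chi_\Lambda$ has zeros in $\D$, and we do not know whether an arc is the extremal set for every multiplier. We also leave open whether, for $k\ge1$, the $L^p$ estimate of Remark \ref{rem-norms} extends to all real polynomials satisfying \eqref{condQ}.
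\end{remark}

\end{document}
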